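\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newenvironment{proof}{\noindent \emph{Proof.}\ }{\hfill
  $\Box$\vspace{1em}}
\DeclareMathOperator{\constr}{constr}
\DeclareMathOperator{\Constr}{CONSTR}

\begin{document}

\title{Diversity with small degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study families $\mathcal G$ of sets from which each subset of
  $\{1,\ldots,n\}$ can be assembled using at most $k$ pairwise disjoint
  members. Frein, L\'ev\^eque and Seb\H{o} conjectured that some element
  always lies in at least $2^{\lceil n/k\rceil-1}$ members of
  $\mathcal G$. This would determine the smallest such families by
  induction. We disprove the conjecture: if $k$ and $n/k$ are large and
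  the fractional part of $n/k$ is positive and below an absolute
  constant, the maximum degree can be less than $0.8$ times the
  conjectured bound. For fixed $k$ and large multiples $n$ of $k$ we
  prove the conjecture, even for the average degree. We also disprove,
  for every $k\ge2$, their conjecture on the number of large members.
\end{abstract}

\section{Introduction}

Write $[n]$ for $\{1,\ldots,n\}$ and $\mathcal P(V)$ for the power set
of $V$. A family $\mathcal G$ of non-empty sets {\em $k$-generates} a
set $X$ if $X$ has a partition into at most $k$ members of $\mathcal G$.
An {\em $(n,k)$-generator} is a family of subsets of an $n$-element set
that $k$-generates all subsets of that set. The {\em degree} of an
element $z$ is the size of
$\mathcal G(z):=\{g\in\mathcal G: z\in g\}$. We denote by $\Delta(n,k)$
the least possible maximum degree of an $(n,k)$-generator.

Generators were introduced by Frein, L\'ev\^eque and Seb\H{o}
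\cite{FLS} as a model for a stock of semi-finished products, from which
any combination of $n$ options is to be assembled quickly. For $k=2$,
and with overlaps allowed, the question of the smallest generator is due
to Erd\H{o}s, see \cite{FK}. It is conjectured in \cite{FLS} that the
best one can do is to split $[n]$ evenly into $k$ classes and to take
all non-empty subsets of each class. This is proved there for $n\le3k$.
Ellis \cite{E} obtained the lower bound $(1-o(1))k2^{n/k}$ for fixed
$k$. Ellis and Sudakov \cite{ES} proved the conjecture for $k=2$ and
large $n$, and for every $k$ when $n$ is a large multiple of $k$.

The approach proposed in \cite{FLS} for all $n$ and $k$ rests on a
stronger, local statement, which we call the {\em degree conjecture}:
$\Delta(n,k)=2^{\lceil n/k\rceil-1}$. It would allow one to remove an
element of large degree and apply induction, as in a familiar proof of
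Tur\'an's theorem. It is true for $n\le 3k$, and gives the proof of the
result of \cite{FLS} in that range. The theorems of \cite{E,ES} concern
the number of members, and as far as we know the degree conjecture has
remained open.

Our main result is that it is false, by a constant factor and for a
positive proportion of all pairs $(n,k)$. If $n=qk+r$, where $q$ is
large and $1\le r\le ck$ for a small absolute constant $c$, then the
conjecture predicts $2^q$, whereas
$$\Delta(n,k)<0.8\cdot 2^q .$$
For $r=1$ our examples have only $1+O(1/k)$ times as many members as the
conjectured optimum. On the other hand, we prove the degree conjecture
when $n$ is a large multiple of $k$. We also refute the other
strengthening proposed in \cite{FLS} for arbitrary generators, which
counts the members of size at least $i$. The conjecture on the minimum
number of members is not decided here. What we show is that neither of
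these two routes can prove it in general.

Section~\ref{sec:cons} recalls the construction and states the two
conjectures. Section~\ref{sec:overlap} is auxiliary, and provides a
random system of families whose members may overlap. In
Section~\ref{sec:main} we remove the overlaps and obtain the main
theorem. Section~\ref{sec:mult} deals with multiples of $k$, and
Section~\ref{sec:large} with the number of large members.

\section{Construction}\label{sec:cons}

Let $p:=\lceil n/k\rceil$, and let $V_1,\ldots,V_k$ be a partition of
$[n]$ into classes of size $p-1$ or $p$. Following \cite{FLS}, we put
$$\Constr(n,k):=(\mathcal P(V_1)\cup\cdots\cup\mathcal P(V_k))
\setminus\{\emptyset\},\qquad \constr(n,k):=|\Constr(n,k)|.$$
This is an $(n,k)$-generator of maximum degree $2^{p-1}$.

\begin{conjecture}[{\cite[Conjecture 3]{FLS}}]\label{conj:degree}
  Every $(n,k)$-generator has an element of degree at least $2^{p-1}$.
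\end{conjecture}

The members of an $(n,k)$-generator that avoid a given element form an
$(n-1,k)$-generator, and $\constr(n,k)-\constr(n-1,k)=2^{p-1}$. So
Conjecture~\ref{conj:degree} would imply that the construction has the
fewest members. The same would follow from the case $i=1$ of the next
statement, in which $\mathcal G^i:=\{g\in\mathcal G:|g|\ge i\}$ and
$\constr^i(n,k):=|\Constr(n,k)^i|$.

\begin{conjecture}[{\cite[Conjecture 4]{FLS}}]\label{conj:layers}
  Every $(n,k)$-generator $\mathcal G$ satisfies
  $|\mathcal G^i|\ge\constr^i(n,k)$ for $i=1,\ldots,p$.
\end{conjecture}

We shall twice use the following evident fact.

\begin{proposition}\label{prop:sum}
  The union of an $(n_1,k_1)$-generator and an $(n_2,k_2)$-generator on
  disjoint ground sets is an $(n_1+n_2,k_1+k_2)$-generator.
\end{proposition}

Here is the idea of the counterexample to Conjecture~\ref{conj:degree}.
When $n=qk+1$, the construction pays for its last element by doubling
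one of its $k$ families. We would prefer to enlarge many families, each
by a factor less than $2$. A random choice achieves this if an element
may be supplied by two members at once. We then restore disjointness by
replacing each such element with a pair of elements, and adding one more
family that can supply either element of the pair, but not both. This
family is enlarged by the factor $3/2$, which is still less than $2$.

Throughout, logarithms are to base $2$, $H$ denotes entropy, and
$h(x):=-x\log x-(1-x)\log(1-x)$.

\section{Overlaps}\label{sec:overlap}

The method of this section, a random choice analysed by Janson's
inequality, is a standard way of finding additive bases, see
\cite[Chapter 8]{AS}. We use the inequality in the following form
\cite[Theorem 2.14]{JLR}.

\begin{proposition}[Janson]\label{prop:janson}
  Let $R$ be a random subset of a finite set $\Gamma$, whose elements
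  are chosen independently, and let $\Omega$ be a family of non-empty
  subsets of $\Gamma$. Put
  $$\mu:=\sum_{a\in\Omega}\Pr(a\subseteq R),\qquad
  \Lambda:=\sum_{(a,b)\in\Omega^2,\ a\cap b\ne\emptyset}
  \Pr(a\cup b\subseteq R).$$
  If $\mu>0$, the probability that $R$ contains no member of $\Omega$ is
  at most $\exp(-\mu^2/(2\Lambda))$.
\end{proposition}

Let $\alpha:=1-1/\sqrt2=0.2928\ldots$, so that $(1-\alpha)^2=1/2$. For a
set $W$, let $\pi:W\times\{0,1\}\to W$ be the projection. The families
in the next lemma are allowed to contain the empty set.

\begin{lemma}\label{lemma:overlap}
  For every $\varepsilon>0$ there are positive integers $K$ and $t$, a
  set $W$ of size $Kt+1$, and families
  $\mathcal A_1,\ldots,\mathcal A_K$ of subsets of $W\times\{0,1\}$ such
  that:
  \begin{itemize}
  \item[(i)] for every $S\subseteq W$ there are pairwise disjoint sets
    $A_j\in\mathcal A_j$ $(j=1,\ldots,K)$ with
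    $\pi(A_1\cup\cdots\cup A_K)=S$;
  \item[(ii)] $|\mathcal A_j|\le(1+\varepsilon)2^t$ for all $j$;
  \item[(iii)] $\sum_{j=1}^K|\mathcal A_j(z)|\le(\alpha+\varepsilon)2^t$
    for all $z\in W\times\{0,1\}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $t$ be large in terms of $\varepsilon$, and set
  $$K:=\lceil(\log t)^2\rceil,\qquad \theta:=1+\varepsilon/2,\qquad
  N:=\theta2^t.$$
  Let $W$ be the disjoint union of classes $W_1,\ldots,W_K$, one of size
  $t+1$ and the others of size $t$. With indices taken modulo $K$, the
  sets
  $$D_j:=(W_j\times\{0\})\cup(W_{j+1}\times\{1\})$$
  partition $W\times\{0,1\}$. We call $j-1$ and $j$ the {\em owners} of
  $W_j$. The {\em halves} of a set $A\subseteq D_j$ are its
  intersections with $W_j\times\{0\}$ and $W_{j+1}\times\{1\}$.

  Let $P_j(A):=\alpha^{|A|}(1-\alpha)^{|D_j|-|A|}$ for
  $A\subseteq D_j$. If $A_1,\ldots,A_K$ are independent with
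  distributions $P_1,\ldots,P_K$, then $\pi(A_1\cup\cdots\cup A_K)$ is a
  uniformly random subset of $W$, by the choice of $\alpha$.

  Call $S\subseteq W$ {\em regular} if every $|S\cap W_j|$ is within
  $t^{2/3}$ of $t/2$. Call $A\subseteq D_j$ {\em balanced} if the sizes
  of both its halves are within $t^{2/3}$ of $\alpha t$. A balanced set
  has $P_j(A)=2^{-2h(\alpha)t+O(t^{2/3})}$, and $h(\alpha)>0.87$, so
  $NP_j(A)\le1$. Form random families $\mathcal R_1,\ldots,\mathcal R_K$
  by putting each balanced $A\subseteq D_j$ into $\mathcal R_j$ with
  probability $NP_j(A)$, all choices being independent.

  The expectation of $|\mathcal R_j|$ is at most $N$, that of
  $|\mathcal R_j(z)|$ is at most $\alpha N$, and both variances are at
  most $N$. By Chebyshev's inequality, with probability tending to $1$,
  \begin{equation}\label{eq:sizes}
    |\mathcal R_j|\le(1+3\varepsilon/4)2^t,\quad
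    |\mathcal R_j(z)|\le(\alpha+3\varepsilon/4)2^t
    \quad\hbox{for all $j$ and all $z\in D_j$.}
  \end{equation}

  \medskip\noindent{\bf Claim}: With probability tending to $1$, every
  regular $S$ is of the form $\pi(A_1\cup\cdots\cup A_K)$ with
  $A_j\in\mathcal R_j$.

  \medskip
  Fix a regular $S$. Let $\Omega$ be the set of tuples
  $(A_1,\ldots,A_K)$ of balanced sets $A_j\subseteq D_j$ whose union has
  projection $S$. We regard a tuple as the set of its $K$ entries and
  apply Proposition~\ref{prop:janson}.

  To estimate $\mu$, draw the $A_j$ independently from the $P_j$, and
  condition on the projection of their union being $S$. The size of a
  half lying over $W_j$ is then binomial with parameters $|S\cap W_j|$
  and $2\alpha$. Its mean is within $0.6\,t^{2/3}$ of $\alpha t$. By
  Hoeffding's inequality, all the $A_j$ are balanced with conditional
  probability at least $1-Ke^{-\Omega(t^{1/3})}\ge1/2$. Hence
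  $$\mu\ge\frac12N^K2^{-(Kt+1)}=\frac{\theta^K}4.$$

  To estimate $\Lambda$, fix $(A_j)\in\Omega$ and a non-empty proper
  subset $J$ of $[K]$. Consider the tuples $(B_j)\in\Omega$ with
  $\{j:B_j=A_j\}=J$. Given that all the $A_j$ have been chosen, the
  expected number of these tuples that have been chosen is at most
  $N^{K-|J|}Q$. Here $Q$ is the probability that
  $$\pi\Big(\bigcup_{j\in J}A_j\cup\bigcup_{j\notin J}B_j\Big)=S$$
  when the $B_j$ $(j\notin J)$ are drawn independently from the $P_j$.
  This probability is a product of one factor for each class $W_l$.
  \begin{itemize}
  \item[--] If both owners of $W_l$ are in $J$, the factor is $1$.
  \item[--] If neither owner is in $J$, it is $2^{-|W_l|}\le2^{-t}$.
  \item[--] Suppose exactly one owner is in $J$. Let $s:=|S\cap W_l|$,
    and let $a$ be the size of the fixed half over $W_l$. The random
    half has to contain $s-a$ prescribed elements and to avoid $|W_l|-s$
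    others. The factor is therefore
    $$\alpha^{s-a}(1-\alpha)^{|W_l|-s}=2^{-\gamma t+O(t^{2/3})}
    \le2^{-0.6t},$$
    where $\gamma:=(1/2-\alpha)\log(1/\alpha)+1/4=0.6169\ldots$.
  \end{itemize}
  Let $u$ and $v$ be the numbers of classes of the second and third
  kind. Each index owns two classes, so $K-|J|=u+v/2$. The classes are
  arranged in a cycle, so $v\ge2$. Thus
  $$N^{K-|J|}Q\le\theta^K\,2^{(u+v/2)t-ut-0.6vt}\le\theta^K2^{-t/5}.$$
  Summing over $J$ and $(A_j)$, and adding the pairs of equal tuples, we
  obtain
  $$\Lambda\le\mu\big(1+(2\theta)^K2^{-t/5}\big)\le2\mu.$$
  So $S$ fails to be of the required form with probability at most
  $\exp(-\theta^K/16)$. There are at most $2^{Kt+1}$ sets $S$, and
  $\theta^K$ grows faster than any power of $t$. This proves the claim.

  \medskip
  Fix families $\mathcal R_j$ satisfying (\ref{eq:sizes}) and the claim.
  As the $D_j$ are disjoint, they give (i) for regular sets. The
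  remaining sets can be handled with few additional members. For
  $l\in[K]$ let $\mathcal X_l$ consist of the subsets of $W_l$ whose
  size differs from $t/2$ by more than $t^{2/3}$. By Hoeffding's
  inequality, $|\mathcal X_l|\le2^{t-t^{1/3}}$. Partition
  $W\setminus W_l$ into sets $U_{l,1},\ldots,U_{l,K}$ with
  $|U_{l,j}|=t-K$ for $j\ge2$; then $|U_{l,1}|\le K^2$. Define
  \begin{align*}
    \mathcal B_{l,1}&:=\{(X\cup Y)\times\{0\}:
      X\in\mathcal X_l,\ Y\subseteq U_{l,1}\},\\
    \mathcal B_{l,j}&:=\{Y\times\{0\}:Y\subseteq U_{l,j}\}
      \qquad(j=2,\ldots,K).
  \end{align*}
  If $S\cap W_l\in\mathcal X_l$, then $S\times\{0\}$ is the disjoint
  union of one member from each of
  $\mathcal B_{l,1},\ldots,\mathcal B_{l,K}$. So the families
  $$\mathcal A_j:=\mathcal R_j\cup\bigcup_{l=1}^K\mathcal B_{l,j}$$
  satisfy (i). Since $K^2+K\le t^{1/3}$, each $\mathcal B_{l,j}$ has at
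  most $2^{t-K}$ members, and we have added at most
  $K^22^{t-K}\le\varepsilon2^t/4$ sets in all. Every $z$ lies in just
  one $D_j$, so (ii) and (iii) follow from (\ref{eq:sizes}).
\end{proof}

\section{Case $n=qk+r$ with small $r$}\label{sec:main}

\begin{theorem}\label{thm:main}
  For every $\varepsilon>0$ there are integers $k_0\ge2$ and $q_0$ with
  the following property. If $n=qk+r$, where $q\ge q_0$ and
  $1\le r\le k/k_0$, then there is an $(n,k)$-generator in which every
  degree is at most
  $$\Big(\frac{3-\sqrt2}2+\varepsilon\Big)2^q,$$
  and which has at most $\constr(n,k)+rk_02^{q-1}$ members.
\end{theorem}

\begin{proof}
  We may assume $\varepsilon\le1/2$. Take $K$, $t$, $W$ and
  $\mathcal A_1,\ldots,\mathcal A_K$ from Lemma~\ref{lemma:overlap}, and
  put $k_0:=K+|W|$ and $q_0:=t+1$.

  We first treat $k=k_0$ and $r=1$. Let $V$ be the disjoint union of
  $W\times\{0,1\}$, of sets $Y_j$ of size $q-t$ $(j\in[K])$, and of sets
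  $Z_w$ of size $q-1$ $(w\in W)$. Then
  $$|V|=K(q-t)+|W|(q+1)=qk_0+|W|-Kt=qk_0+1.$$
  Let $\mathcal G$ consist of the non-empty members of the $k_0$
  families
  \begin{align*}
    \mathcal F_j&:=\{A\cup Y:A\in\mathcal A_j,\ Y\subseteq Y_j\}
      &&(j\in[K]),\\
    \mathcal H_w&:=\{C\cup Z:C\subseteq\{w\}\times\{0,1\},\ |C|\le1,\
      Z\subseteq Z_w\}&&(w\in W).
  \end{align*}

  \medskip\noindent{\bf Claim}: $\mathcal G$ is a
  $(qk_0+1,k_0)$-generator.

  \medskip
  Given $X\subseteq V$, let $S$ be the set of those $w\in W$ for which
  both $(w,0)$ and $(w,1)$ are in $X$. Take pairwise disjoint
  $A_j\in\mathcal A_j$ whose union $A$ has projection $S$. Then
  $A\subseteq S\times\{0,1\}\subseteq X$. Put
  $$C_w:=\big(X\cap(\{w\}\times\{0,1\})\big)\setminus A.$$
  If $w\notin S$ then $X$ misses an element of the pair over $w$, and if
  $w\in S$ then $A$ contains one. In both cases $|C_w|\le1$. So $X$ is
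  the disjoint union of the $k_0$ sets
  $$A_j\cup(X\cap Y_j)\in\mathcal F_j,\qquad
  C_w\cup(X\cap Z_w)\in\mathcal H_w.$$
  Discarding the empty ones proves the claim.

  \medskip
  There are three kinds of elements.
  \begin{itemize}
  \item[--] An element of $Y_j$ has degree
    $|\mathcal A_j|2^{q-t-1}\le\frac34\,2^q$, by (ii).
  \item[--] An element of $Z_w$ has degree
    $3\cdot2^{q-2}=\frac34\,2^q$.
  \item[--] An element $z\in\{w\}\times\{0,1\}$ lies in $2^{q-1}$
    members of $\mathcal H_w$ and in $|\mathcal A_j(z)|2^{q-t}$ members
    of $\mathcal F_j$. By (iii) its degree is at most
    $(\frac12+\alpha+\varepsilon)2^q$.
  \end{itemize}
  Since $\frac12+\alpha=\frac{3-\sqrt2}2>\frac34$, all degrees are as
  required. Each of the $k_0$ families has at most $\frac32\,2^q$
  members, and contains the empty set (for $\mathcal F_j$, apply (i) to
  $S=\emptyset$). Hence $|\mathcal G|\le k_0(2^q-1)+k_02^{q-1}$.

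  In general, take $r$ disjoint copies of $\mathcal G$, together with
  all non-empty subsets of each of $k-rk_0$ further disjoint sets of
  size $q$. By Proposition~\ref{prop:sum} this is a
  $(qk+r,k)$-generator. The further elements have degree $2^{q-1}$. The
  number of members is at most $k(2^q-1)+rk_02^{q-1}$, and
  $k(2^q-1)\le\constr(n,k)$.
\end{proof}

In Theorem~\ref{thm:main} we have $p=q+1$, and
$(3-\sqrt2)/2=0.7928\ldots$. This gives:

\begin{corollary}
  Conjecture~\ref{conj:degree} is false. There are absolute constants
  $c>0$ and $q_0$ such that $\Delta(n,k)<0.8\cdot2^{p-1}$ whenever
  $n/k\ge q_0$ and the fractional part of $n/k$ lies in $(0,c]$.
\end{corollary}

\section{Case $n=pk$}\label{sec:mult}

For fixed $k$ and large $n$, the hypothesis $r\ge1$ is necessary for
Conjecture~\ref{conj:degree} to fail. Write
$\|\mathcal G\|:=\sum_{g\in\mathcal G}|g|$, which is also the sum of the
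degrees.

\begin{theorem}\label{thm:mult}
  Let $k\ge2$, let $p$ be sufficiently large in terms of $k$, and let
  $n=pk$. Then every $(n,k)$-generator $\mathcal G$ satisfies
  $\|\mathcal G\|\ge n2^{p-1}$, with equality only for the construction.
  In particular $\Delta(pk,k)=2^{p-1}$.
\end{theorem}

We shall use the stability theorem of Ellis and Sudakov
\cite[Proposition 9]{ES}, in its qualitative form.

\begin{proposition}[Ellis and Sudakov]\label{prop:ES}
  Let $k$ be fixed and $n=pk\to\infty$. Suppose that
  $\mathcal G\subseteq\mathcal P([n])$ has at most $(1+o(1))k2^p$
  members and $k$-generates $(1-o(1))2^n$ sets. Then there is a
  partition of $[n]$ into classes $V_1,\ldots,V_k$ of size $p$ such that
  $\mathcal G$ contains all but $o(2^p)$ members of
  $\mathcal P(V_1)\cup\cdots\cup\mathcal P(V_k)$.
\end{proposition}

To apply it we have to pass from the sum of the sizes to the number of
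members. This is done by showing that small members are seldom needed.
In the rest of the section $k$ is fixed, and $\mathcal G$ runs through a
sequence of $(pk,k)$-generators with $p\to\infty$ and
$\|\mathcal G\|\le n2^{p-1}$.

\begin{lemma}\label{lemma:entropy}
  For every $\delta>0$, the members of $\mathcal G$ of size at least
  $(\frac12-\delta)p$ $k$-generate all but $o(2^n)$ subsets of $[n]$.
\end{lemma}

\begin{proof}
  For every $S\subseteq[n]$ fix a partition into sets
  $X_1,\ldots,X_k\in\mathcal G\cup\{\emptyset\}$, with $X_1$ the
  smallest. If the lemma fails, then along a subsequence a proportion
  bounded away from zero of all $S$ have $|X_1|<(\frac12-\delta)p$.
  Choose $S$ uniformly among these. Put $L_i:=j$ if $i\in X_j$, and
  $L_i:=0$ if $i\notin S$. Since $|\mathcal G|+1\le n2^p$,
  $$H(L_1,\ldots,L_n)=n-O(1),\qquad H(X_j)\le p+\log n.$$

  The conditional distribution of $L_i$ given $L_1,\ldots,L_{i-1}$ is a
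  random point $x=(x_0,\ldots,x_k)$ of the probability simplex. Let
  $\nu_n$ be its law when $i$ is uniform in $[n]$ and independent of
  $S$. By the chain rule, and because conditioning does not increase
  entropy,
  $$n\int H(x)\,d\nu_n=H(L_1,\ldots,L_n),\qquad
  n\int h(x_j)\,d\nu_n\le H(X_j)\quad(j\in[k]).$$
  Moreover $n\int x_1\,d\nu_n$ is the expectation of $|X_1|$. The
  simplex is compact, so a subsequence of the $\nu_n$ has a weak limit
  $\nu$, and
  \begin{equation}\label{eq:limit}
    \int H(x)\,d\nu=1,\qquad\int h(x_j)\,d\nu\le\frac1k,\qquad
    \int x_1\,d\nu\le\frac{1/2-\delta}k.
  \end{equation}

  A variable with distribution $x$ is determined by the indicators of
  its values $1,\ldots,k$. Hence $H(x)\le\sum_{j=1}^kh(x_j)$. Equality
  requires these mutually exclusive events to be independent, that is,
  at most one of $x_1,\ldots,x_k$ to be non-zero. By (\ref{eq:limit}),
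  equality holds $\nu$-almost everywhere, and $\int h(x_1)\,d\nu=1/k$.

  At such a point $H(x)=h(1-x_0)\le1$, so (\ref{eq:limit}) also forces
  $x_0=1/2$ almost everywhere. Thus almost everywhere
  $x_1\in\{0,1/2\}$, and so $h(x_1)=2x_1$. This gives
  $\int x_1\,d\nu=1/(2k)$, contrary to (\ref{eq:limit}).
\end{proof}

As in \cite{ES}, we finish by comparing the missing sets with the extra
ones. Here they are weighted by their sizes.

\medskip\noindent{\em Proof of Theorem~\ref{thm:mult}.}\
We have to show that $\mathcal G$ is the construction for large $p$.
Lemma~\ref{lemma:entropy} remains true if $\delta$ tends to zero slowly
enough. The number of members of size at least $(\frac12-\delta)p$ is at
most
$$\frac{n2^{p-1}}{(1/2-\delta)p}=(1+o(1))k2^p.$$
Apply Proposition~\ref{prop:ES} to these members to obtain
$V_1,\ldots,V_k$. Let $\mathcal M_j$ be the family of non-empty subsets
of $V_j$ that are not in $\mathcal G$, and let
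$\mathcal M:=\bigcup_j\mathcal M_j$. Let $\mathcal E$ consist of the
members of $\mathcal G$ that meet at least two classes. Then
$\|\mathcal G\|=n2^{p-1}-\|\mathcal M\|+\|\mathcal E\|$, so
\begin{equation}\label{eq:EM}
  \|\mathcal E\|\le\|\mathcal M\|=o(p2^p).
\end{equation}

\medskip\noindent{\bf Claim}: $|\mathcal E|=o(2^p)$ and
$p|\mathcal E|^2\le o(2^p)\,\|\mathcal E\|$.

\medskip
This is clear if $|\mathcal E|\le2^{p/2}$. Otherwise choose a constant
$\beta>0$ such that at most $2^{p/3}$ subsets of $[n]$ have size below
$2\beta p$. Then $\|\mathcal E\|\ge\beta p|\mathcal E|$, and both
assertions follow from (\ref{eq:EM}).

\medskip
Fix $j$. Consider the sets $S$ that meet every class and have
$S\cap V_j\in\mathcal M_j$, and give each the weight $|S\cap V_j|$.
Their total weight is $(2^p-1)^{k-1}\|\mathcal M_j\|$. Fix a partition
of each such $S$ into at most $k$ members of $\mathcal G$, and let $c$
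be the number of parts that belong to $\mathcal E$. We have $c\ge1$,
since otherwise $S\cap V_j$ would be a part. There are at most $k-c$
other parts, so at least $c$ classes contain none of them. Call these
classes {\em covered}. On a covered class, $S$ is determined by the
parts from $\mathcal E$.
\begin{itemize}
\item[--] Suppose $c=1$, with part $e\in\mathcal E$, and $V_j$ is
  covered. Then $S\cap V_j=e\cap V_j$, and $S$ contains the non-empty
  set $e\setminus V_j$. These $S$ have total weight at most
  $2^{n-p-1}\sum_{e\in\mathcal E}|e\cap V_j|$.
\item[--] The $S$ with $c=1$ and some other class covered have total
  weight at most $k\,|\mathcal E|\,\|\mathcal M_j\|\,2^{n-2p}$.
\item[--] The number of $S$ with $c\ge2$ is at most
  $\sum_{c=2}^k\binom kc|\mathcal E|^c2^{n-cp}
  \le2^k|\mathcal E|^22^{n-2p}$, and each has weight at most $p$.
\end{itemize}
Divide by $2^{n-p}$ and sum over $j$. By the claim and (\ref{eq:EM}),
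$$(1-o(1))\|\mathcal M\|\le\tfrac12\|\mathcal E\|+o(1)\|\mathcal M\|
\le(\tfrac12+o(1))\|\mathcal M\|.$$
So for large $p$ we have $\mathcal M=\emptyset$, and then
$\mathcal E=\emptyset$ by (\ref{eq:EM}).\hfill$\Box$\vspace{1em}

Deleting elements shows that $\Delta(n,k)$ is non-decreasing in $n$.
Theorems~\ref{thm:main} and~\ref{thm:mult} therefore give, for
$1\le r\le k/k_0$ and $q$ large in terms of $k$ and $\varepsilon$,
$$\frac12\le\frac{\Delta(qk+r,k)}{2^q}\le\frac{3-\sqrt2}2+\varepsilon.$$

\section{Large members}\label{sec:large}

Conjecture~\ref{conj:layers} fails even for multiples of $k$, and by an
exponential factor. The reason is the known fact that disjoint cliques
are far from optimal in Tur\'an's problem for large uniformity; see
\cite{Sid} for a survey.

\begin{theorem}\label{thm:large}
  For every $\rho\in[\frac12,1)$ there are $c>0$ and $p_0$ such that for
  all $k\ge2$, $p\ge p_0$ and $i=\lfloor\rho p\rfloor+1$, some
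  $(pk,k)$-generator $\mathcal G$ has
  $$|\mathcal G^i|\le2^{-cp}\constr^i(pk,k).$$
\end{theorem}

\begin{proof}
  The number $\constr^i(pk,k)$ is proportional to $k$, and is at least
  $\binom pi=2^{(h(\rho)-o(1))p}$. By Proposition~\ref{prop:sum} it
  suffices to treat $k=2$ and $k=3$.

  The function $\varphi(y):=\log\frac{1-y}{\rho-y}$ is positive and
  strictly increasing on $[0,\rho)$, and its integral over this interval
  is $h(\rho)$. So there is $\eta>0$ with $\rho+\eta<1$,
  $\rho+k\eta<k\rho$ and
  $$I:=\int_0^{\rho+k\eta}\varphi(x/k)\,dx<h(\rho).$$
  As $h$ is decreasing on $[\frac12,1]$, we can choose
  $\delta\in(0,\eta)$ with $h(\rho+\eta)+kh(\delta)<h(\rho)$. Let
  $n=pk$, and let $V_1,\ldots,V_k$ be the classes of the construction.
  Let $\mathcal G$ consist of:
  \begin{itemize}
  \item[(a)] all non-empty subsets of $[n]$ of size less than $i$;
  \item[(b)] all subsets of a class that have size at least
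    $(\rho+\delta)p$;
  \item[(c)] all sets $T\cup Y$, where $T$ is a subset of a class,
    $|T|\ge(\rho+\eta)p$ and $|Y|\le k(\delta p+1)$;
  \item[(d)] for each integer $s$ with $k(i-1)<s\le k(\rho+\eta)p$, a
    smallest family of sets of size $a:=s-(k-1)(i-1)$ such that every
    $s$-element subset of $[n]$ contains one of them.
  \end{itemize}

  Let $S\subseteq[n]$, and suppose first that
  $|S\cap V_j|\ge(\rho+\eta)p$ for some $j$. For every $l$ with
  $i\le|S\cap V_l|<(\rho+\delta)p$, move all but $i-1$ elements of
  $S\cap V_l$ into $S\cap V_j$. At most $\delta p+1$ elements are moved
  from each class, so this partitions $S$ into at most $k$ sets from
  (a), (b) and (c). If there is no such $j$, then
  $|S|\le k(\rho+\eta)p$. In this case $S$ splits into at most $k$ sets
  from (a), or into one set from (d) and $k-1$ sets of size $i-1$. So
  $\mathcal G$ is a generator.

  The sets in (a) do not belong to $\mathcal G^i$. There are at most
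  $2^{(h(\rho+\delta)+o(1))p}$ sets in (b), and at most
  $2^{(h(\rho+\eta)+kh(\delta)+o(1))p}$ in (c). For (d), choose
  $\lceil n\binom na/\binom sa\rceil$ sets of size $a$ independently at
  random. A given $s$-element set contains none of them with probability
  at most $e^{-n}$, so some choice works for all $s$-element sets. Since
  $s\ge k\rho p-k$ and $a\le(\rho+k\eta)p+k$,
  $$\log\frac{\binom na}{\binom sa}=\sum_{l=0}^{a-1}\log\frac{n-l}{s-l}
  \le(I+o(1))p.$$
  There are at most $n$ values of $s$, so (d) contributes at most
  $2^{(I+o(1))p}$ sets. Each of the three exponents is smaller than
  $h(\rho)$, and the theorem follows.
\end{proof}

\bigskip
\noindent{\bf Conclusion}: The degree conjecture holds for large
multiples of $k$. Once $k$ is large, it fails by a constant factor as
soon as a single element is added. The conjecture on large members fails
for every $k\ge2$. An inductive proof that the construction is always
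smallest must therefore use the minimality of the generator, as in
Conjectures 5 and 6 of \cite{FLS}, which our examples do not contradict.
Our $k_0$ and $q_0$ are very large. We do not know the least $k$ or the
least $p$ for which the degree conjecture fails, and in particular
whether it holds for $k=2$.

\begin{thebibliography}{9}

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method},
  third edition, Wiley, 2008.

\bibitem{E} D. Ellis, Note on generating all subsets of a finite set
  with disjoint unions, {\em Electron. J. Combin.} 16 (2009), \#N16.

\bibitem{ES} D. Ellis and B. Sudakov, Generating all subsets of a finite
  set with disjoint unions, {\em J. Combin. Theory Ser. A} 118 (2011),
  2319--2345; arXiv:1010.4877.

\bibitem{FLS} Y. Frein, B. L\'ev\^eque and A. Seb\H{o}, Optimizing
  diversity, arXiv:0711.2998 (2007).

\bibitem{FK} Z. F\"uredi and G. O. H. Katona, 2-bases of quadruples,
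  {\em Combin. Probab. Comput.} 15 (2006), 131--141.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, {\em Random
  Graphs}, Wiley, 2000.

\bibitem{Sid} A. Sidorenko, What we know and what we do not know about
  Tur\'an numbers, {\em Graphs Combin.} 11 (1995), 179--199.

\end{thebibliography}

\end{document}
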